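\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PM}{\mathbb{P}M}
\newcommand{\gl}{\mathbin{\#}}
\newcommand{\inp}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}

\begin{document}

\title[Cell operads: a short proof and a correction]
{Cell operads for moduli space and Sullivan chord diagrams: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Kaufmann's paper on cell operads. The moduli spaces of curves with a tangent vector at each marked point form a rational cyclic operad, which induces a cyclic dg operad on a cell model computing their cohomology. Sullivan chord diagrams index the cells of a CW complex whose chains form a dg PROP.

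Our cell model for moduli space is not the original one, the ribbon graph complex. An example on the four-holed sphere shows that the composition proposed on that complex violates the Leibniz rule, and that changing its signs or multiplicities there cannot repair it.
\end{abstract}

\maketitle

\section*{Introduction}

Weighted families of arcs on surfaces can be glued along boundary circles \cite{KLP}. The families that cut a surface into discs parametrize moduli space. Those that run from incoming to outgoing circles are a version of the chord diagrams of string topology \cite{CS}. Kaufmann \cite{K2} passes from this gluing to operations on cells, and lets these act on Hochschild cochains in the sequel \cite{K3}.

We prove the two main theorems of \cite{K2}. They are the parts of the first two theorems in its introduction that are not deferred to the sequel. Let $M_{g,r}^{1^r}$ be the moduli space of genus $g$ curves with $r$ marked points and a nonzero tangent vector at each.

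\begin{introthm}\label{A}
Under the gluing of arc families the spaces $M_{g,r}^{1^r}$ form a rational cyclic operad, as do their quotients by simultaneous scaling of the tangent vectors. The deformation retracts given by unit tangent vectors form a rational suboperad, and they have locally finite decompositions into convex cells. The gluing makes the locally finite cellular chains into a cyclic dg operad. These chains compute $H^*(M_{g,r}^{1^r};\Z)$.
\end{introthm}

\begin{introthm}\label{B}
Metric Sullivan chord diagrams form a topological quasi-PROP. It deformation retracts to a sub-quasi-PROP which is a CW complex with one cell for each diagram. The cellular chains of this complex form a dg PROP.
\end{introthm}

In \cite[Theorem 4.2, Corollary 4.4]{K2} the cell model of Theorem \ref{A} is taken to be the complex of marked ribbon graphs. There the composite of two cells is a signed sum of cells in the image of the gluing. We do not prove this more specific assertion, because it is false.

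\begin{introthm}\label{C}
There is a marked ribbon graph $\alpha$ of genus zero with three boundary cycles such that no integral combination of cells meeting the image of $\alpha\times\alpha$ under gluing has boundary $\pm\, d\alpha\circ\alpha\pm\alpha\circ d\alpha$.
\end{introthm}

Our model is obtained from the graph cells by fixing the perimeters and subdividing. It has infinitely many cells in general. Proposition \ref{survives} proves the assertions about the graph complex under an additional hypothesis. We do not treat the Hochschild actions, and we do not claim that the action of \cite{K3} extends to the new model.

The argument of \cite{K2} describes composites of cells through shuffles and passes to an associated graded complex. We never compute a composite. For Theorem \ref{A}, the families with unit perimeters form a compact operad in which the non-filling families are an ideal, so gluing is a continuous map of one-point compactifications. For Theorem \ref{B}, the two ways of composing three diagrams are homotopic through cellular maps. In both cases a dimension count shows that gluing is cellular. The Leibniz rule, associativity and all signs then come from the functoriality of cellular chains.

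Several ingredients are known. The gluing is due to Kaufmann, Livernet and Penner \cite{KLP}; see \cite{K4} for several circles at once. Its arc count, the local scaling in \S\ref{prop}, and the idea of deforming that scaling to get associativity are from \cite{K1,K2}. The fact that all but countably many twists give a filling family is due to Andersen et al.\ \cite{ABC}, who also cut ribbon graphs along curves. The argument is in the spirit of Keane's \cite{Ke}. We include proofs of these facts. Fixing boundary lengths is the usual way to glue hyperbolic surfaces; see for instance \cite{HP}. Other constructions of the dg PROP are given in \cite{TZ,WW} and compared in \cite{BE}. We have not found the cell model of \S\ref{moduli} or Theorem \ref{C} in the literature.

Section \ref{spaces} fixes the spaces and chain complexes, and \S\ref{gluing} contains three lemmas on gluing. Theorems \ref{A}, \ref{B} and \ref{C} are proved in \S\S\ref{moduli}, \ref{prop} and \ref{graph} respectively.

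\section*{Conventions}

Coefficients are integers. Cyclic operads are indexed by nonempty finite sets of labels, and two elements can be composed whenever some label remains. In a \emph{rational} operad the compositions are defined and continuous on dense open sets, and the axioms hold where they make sense. In a \emph{quasi-PROP} we require the associativity and unit laws of composition only up to homotopy. Numbers in \cite{K2} refer to the arXiv version.

A \emph{surface} is compact and oriented, and its boundary circles are labelled and carry one marked point each. Every component has boundary and is not a disc. A \emph{curve} is a simple closed curve that does not bound a disc. It may be parallel to the boundary.

\section{Arc graphs and cells}\label{spaces}

\subsection{Spaces of arc families}

\begin{df}
An \emph{arc} in a surface $F$ is a properly embedded interval that misses the marked points and does not cut off a disc. Two disjoint arcs are \emph{parallel} if they cut off a rectangle without marked points. An \emph{arc graph} is a set of disjoint, pairwise non-parallel arcs, up to orientation preserving homeomorphisms that fix the marked points. It \emph{fills} if all complementary regions are discs. An \emph{arc family} is an arc graph with a positive weight on each arc.
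\end{df}

There are finitely many arc graphs $\alpha$ on $F$. Their automorphisms fix every arc, since the ends of the arcs are linearly ordered along each boundary circle. The space $A(F)$ of arc families is glued from the orthants $\R_{\ge0}^\alpha$ by deleting arcs of weight zero.

For $x\in A(F)$ let $|x|$ be the number of arcs. Let the \emph{perimeter} $L_i(x)$ be the total weight of the ends on the $i$th circle. The \emph{length} of a curve $\delta$ is
\[
\ell_x(\delta)=\sum_a x_a\, i(a,\delta),
\]
where $x_a$ is the weight of the arc $a$ and $i$ is the geometric intersection number. Perimeters are the lengths of the boundary curves. Recall that a curve and an arc which are transverse realize $i(a,\delta)$ if and only if they form no bigon \cite[\S1.2]{FM}.

For connected $F$, let $M(F)\subset A(F)$ be the open set of filling families. Let $\overline X(F)\subset A(F)$ be the compact set on which all perimeters are $1$, and put $X(F)=\overline X(F)\cap M(F)$.

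\subsection{Relation to moduli space}\label{strebel}

We use the following classical result.

\begin{thm}[\cite{St,Ko,L}]
Let $2g-2+r>0$. Attach a half-infinite cylinder to each boundary cycle of a metric ribbon graph of genus $g$ with $r$ labelled cycles and valences at least three. Together with the lengths of the cycles, this identifies the orbifold of such graphs with $M_{g,r}\times\R_{>0}^r$.
\end{thm}

Let $F$ have genus $g$ and $r$ boundary circles. A filling family is dual to such a ribbon graph with a point on each cycle, and that point specifies a tangent direction at the end of the cylinder. Taking the perimeters as the lengths of the tangent vectors, we get
\[
M_{g,r}^{1^r}\cong M(F)\cong X(F)\times\R_{>0}^r .
\]
Here $X(F)$ is an oriented manifold of dimension $6g-6+3r$. For the annulus, $X(F)=S^1$ and $M(F)=S^1\times\R_{>0}\cong M_{0,2}^{1^2}$ by inspection.

\subsection{Cellular chains}

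A \emph{cell space} is a locally compact metrizable space $Y$ with a locally finite partition into cells homeomorphic to $\R^k$, with $k$ bounded, such that the frontier of each cell lies in cells of smaller dimension. The skeleta $Y_k$ are closed. Put
\[
C_k(Y)=H_k^{BM}(Y_k\setminus Y_{k-1}),
\]
where $H^{BM}$ is Borel--Moore homology \cite[Chapter V]{Br}. This is the group of possibly infinite sums of oriented $k$-cells. The connecting maps make $C(Y)$ a complex, which is the usual one if $Y$ is a finite CW complex. A pointed map $Y^+\to Z^+$ of one-point compactifications is \emph{cellular} if it sends $Y_k^+$ into $Z_k^+$ for all $k$.

\begin{lem}\label{chains}
The complex $C(Y)$ computes $H^{BM}_*(Y)$ and is functorial for cellular maps. Maps that are homotopic through cellular maps induce the same chain map. The cross product $C(Y)\otimes C(Z)\to C(Y\times Z)$ is a natural, associative and graded commutative chain map.
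\end{lem}

\begin{proof}
The spectral sequence of the filtration by skeleta has the single row $C(Y)$. Borel--Moore homology is a homotopy invariant functor of the one-point compactification, with the usual cross product. Apply this to $(Y_k\setminus Y_{k-1})^+=Y_k^+/Y_{k-1}^+$.
\end{proof}

\section{Gluing arc families}\label{gluing}

\subsection{The gluing map}

Let $u\in A(G)$. Thicken each arc to a band, as wide as its weight and foliated by parallel \emph{leaves}. The edges of a band do not count as leaves. On a boundary circle of perimeter $L>0$, collapse the gaps between the bands to points, called \emph{corners}. The circle becomes $\R/L\Z$, with $0$ the corner that contains the marked point. There are $2|u|$ corners in all. Passing through a band is a map $s\mapsto\lambda-s$, where $\lambda$ is an integral linear combination of the weights.

Now pair off some boundary circles of equal perimeter and glue them by $s\mapsto -s$, so as to obtain a surface $F$. The glued circles are curves in $F$, called \emph{seams}. A leaf continues across a seam unless it arrives at a corner of the other side, which \emph{stops} it.

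\begin{lem}\label{glue}
All but finitely many of the leaves starting on $\partial F$ return to $\partial F$, and these form finitely many bands. Merging parallel bands and discarding all other leaves gives a family $u^\#\in A(F)$, whose perimeters are those of $u$ on $\partial F$. Moreover:
\begin{enumerate}
\item[(i)] These leaves form no bigons with the seams.
\item[(ii)] If $m$ seams have positive perimeter, then $|u^\#|\le |u|-m$.
\item[(iii)] The map $u\mapsto u^\#$ is continuous, and gluing the seams in stages gives the same result.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S\subset\partial F$ consist of the corners on $\partial F$ and the points whose leaves get stopped. A corner on a seam stops at most one leaf. The two marked corners of a seam face each other and stop none. Hence
\begin{equation}\label{count}
|S|\le 2|u|-2m .
\end{equation}
The leaves starting in one interval $J$ of $\partial F\setminus S$ travel side by side. The intervals in which they cross the seams in a given direction are disjoint, as one sees by tracing back to $J$, and they are as long as $J$. So there are finitely many crossings, and the leaves return to $\partial F$. We obtain $|S|/2$ bands.

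An innermost bigon between a leaf and a seam would be a disc cut off by an arc of $u$. This proves (i). It also shows that no leaf cuts off a disc from $F$, since such a disc would either contain a bigon or lie in $G$. So $u^\#$ is an arc family, and \eqref{count} gives (ii).

Gluing in stages concatenates the same leaves. For continuity, let $u_n\to u$. After passing to a subsequence, the convergence takes place in one orthant. Each band of $u^\#$, before merging, follows a finite sequence of bands of $u$. The leaves that follow this sequence start in an interval whose endpoints depend continuously on the weights. So $u_n^\#$ contains isotopic bands whose widths converge to those of $u^\#$. The total weight of $u_n^\#$ is half the sum of its perimeters, and so converges to that of $u^\#$. The remaining bands therefore have total width tending to zero, and $u_n^\#\to u^\#$.
\end{proof}

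We write $x\gl y$ for $(x\sqcup y)^\#$.

\subsection{Filling families}

Let $F$ be glued from connected surfaces $F_1$ and $F_2$ along one seam. Let $x\in A(F_1)$ and $y\in A(F_2)$ have the same perimeter there.

\begin{lem}\label{cut}
Suppose that $z=x\gl y$ fills.
\begin{enumerate}
\item[(i)] The families $x$ and $y$ fill.
\item[(ii)] We have $\ell_z(\delta)=\ell_x(\delta)$ for every curve $\delta\subset F_1$, and likewise for $F_2$.
\item[(iii)] Every positive weighting $z'$ of the arcs of $z$ equals $x'\gl y'$ for positive weightings $x',y'$ of the arcs of $x,y$. These can be chosen to depend linearly on $z'$ and to equal $x,y$ when $z'=z$.
\end{enumerate}
\end{lem}

\begin{proof}
A complementary region of $x$ or $y$ that is not a disc contains a curve, and this curve misses $z$. This proves (i).

Next, the bands of $z$ cover those of $x$ and $y$. Otherwise uncountably many leaves are discarded. One of them is never stopped, so it crosses the seam again and again inside one complementary disc of the bands. The seam cuts this disc along finitely many chords, into pieces arranged as a tree. The leaf must therefore cross some chord twice in succession. Between these crossings it cuts off a disc from $F_1$ or $F_2$, which is impossible.

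For (ii), put $\delta$ in minimal position with the arcs of $x$. It then crosses the bands of $z$ with total weight $\ell_x(\delta)$. The seam is disjoint from $\delta$, so by Lemma \ref{glue}(i) it cannot enter a bigon between $\delta$ and an arc of $z$. Such a bigon would thus lie in $F_1$, where there are none. Hence $\delta$ is in minimal position with $z$.

For (iii), stretch each unmerged band belonging to an arc $a$ of $z$ by the factor $z'_a/z_a$. Each band of $x$ or $y$ is a union of strips of these bands, and we give it the sum of their new widths.
\end{proof}

Suppose now that $x$ and $y$ fill. We also allow the twisted identification $s\mapsto t-s$ of the seam, and write $x\gl_t y$ for the result. A \emph{connection} is a leaf that is stopped at both ends. A point at which two corners face each other counts as a connection.

\begin{lem}\label{fill}
If at most one point of the seam lies on a connection, then $x\gl_t y$ fills. This is the case for all but countably many $t$.
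\end{lem}

\begin{proof}
Let $W$ be the part of the seam covered by the closed bands of $x\gl_t y$. It is a finite union of intervals. It is nonempty because the arcs of a filling family connect all boundary circles. The leaf through an endpoint of $W$ runs along the edge of a band, so it is finite. It does not reach $\partial F$, for then its neighbours on both sides would do so too. Hence it is a connection. A proper subset $W$ would have at least two endpoints, so $W$ is the whole seam.

Thus every leaf is finite. Apart from one possible pair of facing corners, each corner on the seam stops a leaf coming from $\partial F$. The complement of the bands is therefore obtained from the complementary discs of $x$ and $y$ by attaching a strip along each such leaf, and possibly by joining one disc of $x$ to one disc of $y$ along an interval. So it consists of discs.

Let $\Gamma\subset\R$ be the countable group generated by the weights. All corners lie in $\Gamma$. Modulo $\Gamma$, a band acts by $s\mapsto -s$ and the seam by $s\mapsto t-s$. A connection that meets the seam $k\ge1$ times therefore gives $kt\in\Gamma$. For $t\notin\Q\Gamma$ there are no connections.
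\end{proof}

\section{The cell operad of moduli space}\label{moduli}

\subsection{The rational operad}

For $x\in M(F_1)$ and $y\in M(F_2)$, to be glued along the circles $i$ and $j$, put
\[
x\circ y=\bigl(L_j(y)\,x\bigr)\gl\bigl(L_i(x)\,y\bigr).
\]
This is equivariant and symmetric, and the annulus with one arc of weight $1$ is a unit. It is associative by Lemma \ref{glue}(iii), since both bracketings of three families scale each of them by the same product of two perimeters.

The set of pairs for which $x\circ y$ fills is open, by continuity. To see that it is dense, suppose that $x$ and $y$ have been scaled to a common seam perimeter $L$. Let $\tau_t$ be the annulus with two arcs of weights $L-t$ and $t$. Inserting it twists the seam, so that $x\gl(\tau_t\gl y)=x\gl_t y$. The families $\tau_t\gl y$ have the same perimeters as $y$ and tend to $y$ as $t\to0$. By Lemmas \ref{fill} and \ref{cut}(i), for all but countably many $t$ they fill and glue with $x$ to a filling family.

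So the $M(F)$ form a rational cyclic operad. The same argument applies to the quotients $\PM(F)=M(F)/\R_{>0}$ and to the subspaces $X(F)$, on which $x\circ y=x\gl y$.

\subsection{The cells}

\begin{df}
Two points $x,x'\in X(F)$ lie in the same \emph{cell} if they are weightings of the same arc graph and, for every curve $\delta$, the numbers $\ell_x(\delta)-1$ and $\ell_{x'}(\delta)-1$ are both negative, both zero or both positive.
\end{df}

\begin{lem}
These cells are convex and make $X(F)$ a cell space.
\end{lem}

\begin{proof}
A curve is determined by the cyclic sequence in which it crosses the arcs of a filling graph. Near a point $x\in X(F)$ the weights on the arcs of $x$ are bounded below. So in each closed orthant only finitely many of the hyperplanes $\ell(\delta)=1$ come near $x$, and the partition is locally finite. If $\alpha$ is the arc graph of $x$, the cell of $x$ is a convex open subset of
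\[
V_x=\{w\in\R^\alpha:\ \ell_w(\delta)=1\text{ whenever }\ell_x(\delta)=1\}.
\]
A point of its frontier satisfies a further equation, $w_a=0$ or $\ell_w(\delta)=1$, and so lies in a cell of smaller dimension.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

By Lemma \ref{glue} the compact spaces $\overline X(F)$ form a cyclic operad under $\gl$. Collapsing the non-filling families to a base point gives $X(F)^+$. By Lemma \ref{cut}(i), the gluing descends to continuous maps
\begin{equation}\label{pointed}
\bigl(X(F_1)\times X(F_2)\bigr)^+\longrightarrow X(F)^+ ,
\end{equation}
which inherit the axioms of a cyclic operad.

These maps are cellular. Indeed, suppose that $z=x\gl y$ fills. For $z'$ in the cell of $z$, take $x',y'$ from Lemma \ref{cut}(iii). By Lemma \ref{cut}(ii), applied to both $z$ and $z'$, they lie in the cells of $x$ and $y$. The linear map $z'\mapsto(x',y')$ is injective because $z'=x'\gl y'$. Hence
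\[
\dim V_z\le\dim V_x+\dim V_y .
\]

By Lemma \ref{chains}, the cross product followed by \eqref{pointed} makes the complexes $\bigoplus_g C(X(F))$, indexed by the set of boundary labels, into a cyclic dg operad. Finally, \S\ref{strebel} and Poincar\'e duality give
\[
H_k\bigl(C(X(F))\bigr)=H_k^{BM}(X(F))\cong H^{\dim X(F)-k}(M_{g,r}^{1^r}).
\]
This completes the proof. \qed

\section{The PROP of Sullivan chord diagrams}\label{prop}

\subsection{The CW model}

In this section surfaces may be disconnected and may have punctures. Discs and rectangles are then understood to be unpunctured, and Lemma \ref{glue} holds with the same proof. We use the diagrams of \cite[\S5.6]{K2}.

\begin{df}
A \emph{Sullivan chord diagram} of type $(n,m)$ is an arc graph on a surface whose boundary circles are divided into $n$ inputs and $m$ outputs. Every arc must join an input to an output, every input must meet an arc, and every component must have an input. Let $D(n,m)$ be the space of diagrams with positive weights. Let $K(n,m)$ be the subspace on which all input perimeters are $1$.
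\end{df}

The space $K(n,m)$ is a disjoint union of finite CW complexes, one for each surface. The cell of a diagram $\alpha$ is a product of open simplices, one for each input, and has dimension $|\alpha|-n$.

Write $\inp(y)$ and $\out(y)$ for the vectors of input and output perimeters. Each arc meets exactly one input. So for any vector $\lambda\ge0$ we can rescale the arcs at each input to obtain a family $y^\lambda$ with $\inp(y^\lambda)=\lambda$. Moving $\inp(y)$ linearly to $(1,\dots,1)$ deformation retracts $D$ onto $K$.

\subsection{Proof of Theorem \ref{B}}

For $x\in D(n,m)$ and $y\in D(m,k)$, glue all outputs of $x$ to the inputs of $y$ by
\[
x\bullet y=x\gl y^{\out(x)} .
\]
By Lemma \ref{glue} this is continuous. The result is a diagram with the input perimeters of $x$, so $\bullet$ preserves $D$ and $K$. Together with disjoint union, it satisfies the equivariance and interchange laws strictly. Unions of annuli with one arc of weight $1$ are identities on $K$, and identities up to the above retraction on $D$.

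Each of the $m$ seams lowers the number of arcs by at least one. If its perimeter is positive, this is Lemma \ref{glue}(ii). If it is zero, the arcs at that input of $y$ are deleted. Thus
\begin{equation}\label{propcount}
|x\bullet y|-n\le(|x|-n)+(|y|-m),
\end{equation}
and $\bullet$ is cellular on $K$.

Given a third diagram $z$ and $0\le t\le1$, put
\[
\lambda_t=(1-t)\inp(y)+t\out(x),\qquad w_t=y^{\lambda_t}\gl z^{\out(y^{\lambda_t})} .
\]
Define $H_t=x\gl w_t^{\out(x)}$ for $t<1$, and $H_1=x\gl w_1$. Then $H_0=x\bullet(y\bullet z)$, and $H_1=(x\bullet y)\bullet z$ by Lemma \ref{glue}(iii).

The map $H$ is continuous in $(x,y,z,t)$. Only the rescaling of $w_t$ near $t=1$ needs checking. At an input where the limit of $\out(x)$ is positive, the scaling factor tends to $1$. At an input where it is zero, all the rescaled weights tend to zero. So $D$ and $K$ are quasi-PROPs.

For $t<1$ we have $H_t=x\bullet(y^{\lambda_t}\bullet z)$, and $y^{\lambda_t}$ has the same arcs as $y$. Two applications of \eqref{propcount} therefore show that every $H_t$, including $H_1$, is cellular on $K$. By Lemma \ref{chains}, $H_0$ and $H_1$ induce the same chain map. Hence the cellular chains of $K$ form a dg PROP. \qed

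\begin{rmk}
The projective weights of \cite{K2} correspond to the subspace of $D(n,m)$ of total weight $n$. All the operations and homotopies above preserve this subspace.
\end{rmk}

\section{The ribbon graph complex}\label{graph}

The space $\PM(F)$ is a cell space with one cell of dimension $|\alpha|-1$ for each filling arc graph $\alpha$. Its chain complex is the marked ribbon graph complex. The differential deletes one arc at a time and drops the terms that do not fill. Following \cite{K2}, call an arc \emph{recursive} if both its ends lie on one circle.

\subsection{Compositions that are well behaved}

\begin{prop}\label{survives}
\begin{enumerate}
\item[(i)] If $x$ and $y$ fill and $|x\gl y|=|x|+|y|-1$, then $x\gl y$ fills.
\item[(ii)] Suppose that $\alpha$ or $\beta$ has no recursive arc at the seam. Then gluing, with cells counted by degree, defines a chain $\alpha\circ\beta$ satisfying the Leibniz rule. This composition is associative on triples in which two of the graphs have no recursive arcs.
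\end{enumerate}
\end{prop}

\begin{proof}
In (i) equality holds in \eqref{count}. So every unmarked corner on the seam stops a leaf from $\partial F$, and Lemma \ref{fill} applies.

For (ii), consider the pairs $(x,y)$ with equal seam perimeters in which, say, $x$ has no recursive arc at the seam. Normalize the perimeters on $\partial F$ to have sum $1$. The seam perimeter is then at most $1$, so these pairs form a compact set. As for \eqref{pointed}, gluing descends to one-point compactifications. It is cellular by Lemma \ref{glue}(ii). Two families without recursive arcs glue to another such family, so Lemma \ref{chains} gives both claims.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

Take a pair of pants with boundary circles $c,p,q$. Let $\alpha$ consist of an arc from $c$ to $p$, an arc from $c$ to $q$, and a recursive arc $a$ at $c$ that separates them. Along $c$, starting at the marked point, their ends come in the order $a,p,a,q$. The dual ribbon graph is a dumbbell. We have $d\alpha=\pm\mu$, where $\mu$ is obtained by deleting $a$.

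Glue on a second copy, labelled with primes, along $c$. This gives a sphere $F$ with boundary circles $p,q,p',q'$. Fix perimeters $\Lambda=(P,Q,P',Q')$ close to $(2,1,2,1)$, linearly independent over $\Q$, and with $P+Q>P'+Q'$. A family with perimeters $\Lambda$ has at least four arcs. Call an arc graph \emph{special} if it has exactly four arcs and carries such a family. For a chain $\xi$, let $\varphi(\xi)\in\Z/2$ be the sum of the coefficients of the special graphs.

\emph{Step 1. A family with perimeters $\Lambda$ glued from two weightings of $\alpha$ has no recursive arc.}
On the seam $[0,L]$ the bands of the first copy come in the order $a,p,a,q$, and those of the second in the order $q',a',p',a'$. The intervals of $p$ and $p'$ have centres $(L-Q)/2$ and $(L+Q')/2$ and lengths close to $2$. So they overlap in an interval $J$, with $p$ protruding only to the left and $p'$ only to the right.

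The leaves through $J$ join $p$ to $p'$. Orient all other leaves so that they cross into the first copy to the left of $J$, and into the second copy to the right of $J$. This is consistent, since $a$ and $a'$ each join the left of $J$ to the right of $J$. These leaves can begin only on $q$ or $q'$, and can end only on $p$ or $p'$.

\emph{Step 2. If a cell $\gamma$ meets the image of $\alpha\times\alpha$, then $\varphi(d\gamma)=0$.}
We may assume that $\gamma$ has five arcs and a special face. By Lemma \ref{cut}(iii), the whole cell lies in the image. Let $I\subset\R_{\ge0}^\gamma$ be the set of weights with perimeters $\Lambda$. By rational independence, the perimeter map is invertible on any four-arc face that meets $I$, and no smaller face meets $I$. Hence $I$ is a compact segment whose interior lies in the open orthant and whose two endpoints lie in different facets. These two facets are the special faces of $\gamma$.

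By Step 1, $\gamma$ has no recursive arcs. If the arcs of a special face did not connect the four circles, they would split them into two pairs, each with equal perimeters. So both special faces are connected, and a connected arc graph on a sphere fills. Thus both occur in $d\gamma$, and $\varphi(d\gamma)=1+1=0$.

\emph{Step 3. We have $\varphi(\pm\mu\circ\alpha\pm\alpha\circ\mu)=1$.}
To glue weightings of $\mu$ and $\alpha$ with perimeters $\Lambda$, the arc $a'$ must have weight $(P+Q-P'-Q')/2>0$, and all other weights are prescribed. So there is exactly one such pair. Its gluing has at least four arcs, and at most four by Lemma \ref{glue}(ii). By Proposition \ref{survives}(i) it fills. By Lemma \ref{cut}(iii) its cell lies in the image of $\mu\times\alpha$, and it is covered exactly once.

This special graph therefore has coefficient $\pm1$ in $\mu\circ\alpha$, both in the formula of \cite[\S2.3]{K2} and when cells are counted by degree. No other special graph occurs in $\mu\circ\alpha$. None occurs in $\alpha\circ\mu$, since there $a$ would need a negative weight.

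Steps 2 and 3 together prove the theorem. \qed

\begin{rmk}
In this example, passing through $a$ and then $a'$ translates the seam by $Q+Q'$. Once the weights of $a$ and $a'$ are large, adding $Q+Q'$ to both only sends the leaves around once more, and gives the same point of $M(F)$. So gluing is infinite-to-one on $\alpha\times\alpha$, contrary to \cite[Lemma 2.13]{K2}, and it is not proper. Fixing the perimeter of the seam in \S\ref{moduli} removes this difficulty.
\end{rmk}

\end{document}
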